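\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gp}{{\rm G}}
\newcommand{\Tp}{{\rm T}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\W}{{\rm W}}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Hecke algebras are Gorenstein: a short proof]{A short proof that pro-$p$ Iwahori-Hecke algebras are Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ollivier and Schneider proved that the Iwahori-Hecke algebra and the pro-$p$ Iwahori-Hecke algebra of a split reductive $p$-adic group $\Gp$, over any field, are Gorenstein of self-injective dimension at most the rank of $\Gp$. We give a proof which uses no building, no parahoric subalgebra and no bimodule resolution. Weyl's character formula defines a linear form on the associated graded algebra, with values in a central subring generated by polynomial and Laurent variables. The form has a triangular Gram matrix, and the theorem reduces to Hilbert's syzygy theorem.

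Lifting the form to the Hecke algebra, we also obtain the exact self-injective dimension, the Auslander condition and the duality for modules of finite length, without assuming that $\Gp$ is semisimple.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Framework}

Let $\Gp$ be a split connected reductive group over a locally compact nonarchimedean field $\mathfrak F$, whose residue field has $q$ elements and characteristic $p$. Write $d$ for its semisimple rank and $r$ for the rank of its center, so that $\Gp$ has rank $d+r$. Let $k$ be a field. Throughout, $\Hh$ stands for \emph{either} the pro-$p$ Iwahori-Hecke algebra \emph{or} the Iwahori-Hecke algebra of $\Gp$ over $k$. A ring is \emph{Gorenstein} if, on both sides, it is noetherian and has finite injective dimension over itself.

In characteristic $p$ the global dimension of $\Hh$ is usually infinite. Ollivier and Schneider \cite{OS} discovered that $\Hh$ is nevertheless always Gorenstein. From the coefficient systems of \cite{SS} on the Bruhat-Tits building they construct a resolution of the bimodule $\Hh$. They identify its terms as modules induced from the Hecke algebras of the stabilizers of facets, and they show that these smaller algebras are Frobenius extensions of Laurent polynomial rings. Noetherianity is taken from Vign\'eras' description of the center \cite{V05}.

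Cautis and Ollivier \cite{CO1} later built such a resolution for generic affine Hecke algebras directly on the Coxeter complex. They use it to compute the rigid dualizing complex, and deduce that, under a condition on the root datum, the algebra is Frobenius over its center (see also \cite{CO2}, and \cite{BGS} for an invertible parameter in characteristic zero). They point out that this Frobenius structure is hard to see directly, and they record an explicit trace only for ${\rm SL}_2$.

Here we argue in the opposite direction. After passing to the graded ring and shrinking the center, a Frobenius form can be written down in one line. The homological statements follow from it.

\subsection{Results}

Let $\gr\Hh$ be the graded ring of $\Hh$ for the filtration by length. The following is the main theorem of \cite{OS}, together with its graded version.

\begin{theo}\label{main}
The rings $\Hh$ and $\gr\Hh$ are Gorenstein of self-injective dimension at most $d+r$.
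\end{theo}

The proof occupies Section \ref{sec:graded}, after two standard lemmas in Section \ref{sec:gene} and notation in Section \ref{sec:Hecke}. The only fact about $\Hh$ that it uses is the presentation by braid and quadratic relations. The ring $\gr\Hh$ has a basis $(e_g)$ indexed by an extension of the affine Weyl group. For a suitable lattice $L$ of translations, the sums of the $e_\mu$ over the Weyl group orbits in $L$ span a central subring $R$ in $d$ polynomial and $r$ Laurent variables. Define $\theta:\gr\Hh\to R$ by
\[
\theta(e_\mu)=\frac{\sum_v\sgn(v)\,e_{v\mu}}{\sum_v\sgn(v)\,e_{v\rho}}\quad\text{for $\mu\in L$},\qquad \theta(e_g)=0\quad\text{for $g\notin L$},
\]
where $v$ runs over the finite Weyl group and $\rho$ is a smallest regular dominant element of $L$. We exhibit generators of the $R$-module $\gr\Hh$ and a second family of elements such that the matrix of the pairing $\theta(ab)$ between the two is triangular, with signs on the diagonal. Hence $\gr\Hh$ is free and self-dual over $R$.

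Section \ref{sec:duality} is not needed for Theorem \ref{main}. There we lift $\theta$ to $\Hh$, using Vign\'eras' central elements, and obtain the next result. It is proved in \cite{OS} for semisimple $\Gp$, except for the exact dimension of $\gr\Hh$; for generic affine Hecke algebras, ii.\ is in \cite{CO1}. The involution $\iota_C$ is that of \cite{OS} and is recalled in \ref{subsec:inputs}.

\begin{theo}\label{second}
Let $\Gp$ be any split connected reductive group.
\begin{itemize}
\item[i.] The rings $\Hh$ and $\gr\Hh$ are Auslander-Gorenstein of self-injective dimension exactly $d+r$.
\item[ii.] For an $\Hh$-module $M$ of finite length, $\Ext^i_\Hh(M,\Hh)=0$ if $i\neq d+r$, and there is a natural isomorphism of $\Hh$-modules
\[
\Ext^{d+r}_\Hh(M,\Hh)\cong\Hom_k(\iota_C^*M,k).
\]
\end{itemize}
\end{theo}

We do not recover the resolution of \cite{OS}, which has other uses, nor its applications to the global dimension.

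Several ingredients have precedents. The commutative subalgebra of $\gr\Hh$ spanned by translations appears in \cite[\S8]{OS}. Lemma \ref{center} is essentially known: see \cite{Oll}, \cite{CO1}, \cite{CO2}, and \cite{BL} in type $A$. The form $\theta$ imitates Weyl's character formula, viewed as a trace from the group ring of the weight lattice to its invariants. Our generators are indexed by the alcoves in a box, as in \cite{Lu80}, and play the part of Steinberg's basis \cite{St}. The first step of Lemma \ref{gram} is the usual proof that a finite nil-Coxeter algebra is Frobenius (compare \cite{Kh} and \cite[\S5]{OS}).

\section{Some general algebra}\label{sec:gene}

Let $R$ be a central subring of a ring $A$. An $R$-linear map $\theta:A\to R$ is a \emph{Frobenius form} if $A$ has a finite $R$-basis $(b_i)$ and the matrix $(\theta(b_ib_j))$ is invertible. Equivalently, $A$ is free of finite rank and $a\mapsto\theta(\,\cdot\,a)$ is an isomorphism of left $A$-modules $A\to\Hom_R(A,R)$. The notion is left-right symmetric.

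\begin{lemm}\label{frob}
Suppose that $A$ has a Frobenius form over $R$, and that $R$ is noetherian of global dimension $m$. Then $A$ is Gorenstein of self-injective dimension at most $m$. For every left or right $A$-module $M$ there are natural $R$-linear isomorphisms
\begin{equation}\label{ext}
\Ext^i_A(M,A)\cong\Ext^i_R(M,R).
\end{equation}
\end{lemm}

\begin{proof}
The ring $A$ is noetherian, being finite over $R$. Take an injective resolution $R\to E^\bullet$ of length $m$. The functor $\Hom_R(A,-)$ is exact, and it preserves injectives because $\Hom_A(M,\Hom_R(A,E))=\Hom_R(M,E)$. So $\Hom_R(A,E^\bullet)$ is an injective resolution of $\Hom_R(A,R)\cong A$, and \eqref{ext} holds.
\end{proof}

\begin{lemm}\label{filt}
Let $H$ be a ring with an exhaustive ring filtration $0=F_{-1}H\subseteq F_0H\subseteq\cdots$. If $\gr H$ is Gorenstein of self-injective dimension at most $m$, then so is $H$.
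\end{lemm}

\begin{proof}
The ring $H$ is noetherian \cite[1.6.9]{MR}. Let $M$ be a cyclic $H$-module with the quotient filtration. A resolution of $\gr M$ by graded free modules of finite rank lifts to a resolution $P_\bullet\to M$ by filtered free modules of finite rank \cite[7.6.17]{MR}. Each term of $\Hom_H(P_\bullet,H)$ is a finite sum of shifted copies of $H$. The associated graded complex is $\Hom_{\gr H}(\gr P_\bullet,\gr H)$, which is exact in degree $m+1$. So an $(m+1)$-cocycle in $F_j$ is congruent, modulo coboundaries, to a cocycle in $F_{j-1}$, and after finitely many steps to zero. Thus $\Ext_H^{m+1}(M,H)=0$ for all cyclic $M$, and Baer's criterion applies.
\end{proof}

\section{Hecke algebras and alcoves}\label{sec:Hecke}

\subsection{}
Fix a maximal split torus $\Tp$ of $\Gp$, with cocharacter lattice $X$, roots $\Phi\supseteq\Phi^+$ and simple roots $\alpha_1,\dots,\alpha_d$. Let $\W_0$ be the finite Weyl group and $w_0$ its longest element. Put $\W=X\rtimes\W_0$. Let $\tilde\W$ be the quotient of the normalizer of $\Tp$ by the maximal pro-$p$ subgroup of $\Tp$. We set $\Gamma:=\tilde\W$ for the pro-$p$ Iwahori-Hecke algebra and $\Gamma:=\W$ for the Iwahori-Hecke algebra. In both cases $\Gamma$ maps onto $\W$ with a finite abelian kernel $\TT$, and so acts on $V:=X\otimes\mathbb R$ by affine maps. Write $\bar g\in\W_0$ for the linear part of $g\in\Gamma$, and $\sgn(g):=\det(\bar g)$. Fix a lift $\dot v\in\Gamma$ of each $v\in\W_0$.

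Let $\pi$ be a prime element of $\mathfrak F$. For $\mu\in X$, the class $t_\mu\in\Gamma$ of $\mu(\pi^{-1})$ acts on $V$ as the translation by $\mu$. The map $\mu\mapsto t_\mu$ identifies $X$ with a subgroup of finite index of $\Gamma$, and
\begin{equation}\label{conj}
g\,t_\mu\,g^{-1}=t_{\bar g\mu}.
\end{equation}

The \emph{walls} are the hyperplanes $\{\alpha=j\}$ with $\alpha\in\Phi^+$ and $j\in\Z$. They cut $V$ into \emph{alcoves}. For an alcove $D$ and $\alpha\in\Phi^+$, let $D_\alpha$ be the integer part of the values of $\alpha$ on $D$. The standard alcove $C$ has $C_\alpha=0$ for all $\alpha$. The length of $g\in\Gamma$ is the number of walls separating $C$ from $gC$, that is, $\ell(g)=\sum_{\alpha\in\Phi^+}|(gC)_\alpha|$. In particular,
\begin{equation}\label{length}
\ell(t_\mu)=\sum_{\alpha\in\Phi^+}|\alpha(\mu)|\qquad\text{is $\W_0$-invariant.}
\end{equation}

\subsection{}
We recall the presentation of $\Hh$ (\cite{IM}, \cite[Thm.\ 1]{V05}, \cite{V16}). It holds over any commutative coefficient ring. The algebra has a basis $(\tau_g)_{g\in\Gamma}$ with
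\begin{equation}\label{braid}
\tau_g\tau_h=\tau_{gh}\qquad\text{if $\ell(gh)=\ell(g)+\ell(h)$.}
\end{equation}
Each simple affine reflection has a lift $s\in\Gamma$, which we fix, such that
\begin{equation}\label{quad}
\tau_s^2=q\,\tau_{s^2}+c_s\tau_s ,
\end{equation}
where $c_s$ is an integral combination of the $\tau_t$ with $t\in\TT$. Every $g$ is a product of an element of length zero and of $\ell(g)$ such lifts.

Let $F_j\Hh$ be the span of the $\tau_g$ with $\ell(g)\le j$. If $\ell(sh)<\ell(h)$, the relations give $\tau_s\tau_h\in F_{\ell(h)}\Hh$. By induction on $\ell(g)$, we get $\tau_g\tau_h\in F_{\ell(g)+\ell(h)-1}\Hh$ whenever the lengths of $g$ and $h$ do not add. So $F_\bullet\Hh$ is a ring filtration, and $A:=\gr\Hh$ has a basis $(e_g)_{g\in\Gamma}$ with
\begin{equation}\label{nil}
e_ge_h=\begin{cases}e_{gh}&\text{if $\ell(gh)=\ell(g)+\ell(h)$,}\\0&\text{otherwise.}\end{cases}
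\end{equation}
We abbreviate $e_\mu:=e_{t_\mu}$. Counting walls turns \eqref{nil} into the following rule.

\smallskip
\noindent$(*)$\quad\emph{The product $e_{g_1}\cdots e_{g_j}$ equals $e_{g_1\cdots g_j}$ if the sequence of alcoves $C,\ g_1C,\ g_1g_2C,\ \dots,\ g_1\cdots g_jC$ crosses no wall twice, and it is zero otherwise.}
\smallskip

A sequence of alcoves crosses no wall twice if and only if each coordinate $D_\alpha$ is monotone along it. To test this we may first move the whole sequence by an element of $\Gamma$.

\section{A Frobenius form on the graded Hecke algebra}\label{sec:graded}

Until the end of Proposition \ref{graded}, $k$ may be any nonzero commutative ring.

\subsection{A central subring}

Choose $n\ge1$ such that $n$ times the coweight lattice is contained in the coroot lattice $\check Q\subseteq X$. Define $\omega_1,\dots,\omega_d\in\check Q$ by $\alpha_j(\omega_i)=n\delta_{ij}$. Let $X_0\cong\Z^r$ be the subgroup of $X$ on which all roots vanish, and put
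\[
L:=X_0\oplus\bigoplus_i\Z\omega_i,\qquad L^+:=X_0\oplus\bigoplus_i\Z_{\ge0}\,\omega_i,\qquad\rho:=\sum_i\omega_i .
\]
The lattice $L$ is $\W_0$-stable, so it is a normal subgroup of finite index of $\Gamma$. Its dominant elements form $L^+$, and its regular dominant elements form $\rho+L^+$.

Let $B$ be the subalgebra of $A$ spanned by the $e_\mu$ with $\mu\in L$. By \eqref{length}, $\W_0$ acts on $B$ by algebra automorphisms. The ring of invariants $R:=B^{\W_0}$ has the basis
\[
z_\lambda:=\sum_{\mu\in\W_0\lambda}e_\mu\qquad(\lambda\in L^+).
\]

\begin{lemm}\label{center}
The ring $R$ is central in $A$, and $z_\lambda z_{\lambda'}=z_{\lambda+\lambda'}$. Hence $R\cong k[L^+]$ is a ring in $d$ polynomial and $r$ Laurent variables.
\end{lemm}

\begin{proof}
We have $gt_\mu=t_{\bar g\mu}g$ and $\ell(t_\mu)=\ell(t_{\bar g\mu})$, so $e_ge_\mu=e_{\bar g\mu}e_g$. Summing over an orbit shows that $z_\lambda$ is central. If $\nu\in\rho+L^+$, then by \eqref{length} the product $e_\nu e_\mu$ is nonzero exactly when $\mu$ is dominant. Therefore
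\begin{equation}\label{shift}
e_\nu z_\lambda=e_{\nu+\lambda}\qquad(\nu\in\rho+L^+,\ \lambda\in L^+).
\end{equation}
Thus multiplication by $e_\rho$ is injective on $R$, and $e_\rho z_\lambda z_{\lambda'}=e_{\rho+\lambda+\lambda'}=e_\rho z_{\lambda+\lambda'}$.
\end{proof}

\subsection{The form}

Define a $k$-linear map $\theta:A\to R$ by
\[
\theta(e_{v(\rho+\lambda)}):=\sgn(v)\,z_\lambda\qquad(v\in\W_0,\ \lambda\in L^+)
\]
and $\theta(e_g):=0$ if $g$ is not a regular element of $L$.

\begin{lemm}\label{form}
The map $\theta$ is $R$-linear, and $\theta(e_ga)=\sgn(g)\,\theta(ae_g)$ for all $g\in\Gamma$ and $a\in A$.
\end{lemm}

\begin{proof}
Let $J:A\to B$ be the projection which kills the $e_g$ with $g\notin L$, followed by $\sum_{v\in\W_0}\sgn(v)\,v$. Both maps are $R$-linear. If a reflection fixes $\mu\in L$, the terms of $J(e_\mu)$ cancel in pairs. For regular elements, \eqref{shift} gives
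\[
J(e_{v(\rho+\lambda)})=\sgn(v)\,J(e_{\rho+\lambda})=\sgn(v)\,z_\lambda J(e_\rho).
\]
So $J(a)=\theta(a)J(e_\rho)$ for all $a\in A$. The elements $z_\lambda J(e_\rho)=J(e_{\rho+\lambda})$ have disjoint supports and coefficients $\pm1$, so multiplication by $J(e_\rho)$ is injective on $R$. Hence $\theta$ is $R$-linear.

For the second assertion take $a=e_h$. If $hg\notin L$, then $gh\notin L$ and both sides vanish. If $hg=t_\mu\in L$, then $gh=t_{\bar g\mu}$ has the same length. So either $e_he_g=e_ge_h=0$, or $e_he_g=e_\mu$ and $e_ge_h=e_{\bar g\mu}$. In the latter case $\theta(e_{\bar g\mu})=\sgn(g)\theta(e_\mu)$ by definition.
\end{proof}

\subsection{A basis}

Every alcove lies in an $L$-translate of the box
\[
P:=\{x\in V:\ 0<\alpha_i(x)<n\ \text{ for $1\le i\le d$}\}.
\]
We can therefore choose a set $Y$ of representatives for the finite group $\Gamma/L$ such that $yC\subseteq P$ for all $y\in Y$. Since $\alpha_i(\rho)=n$ for all $i$, we have
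\begin{equation}\label{box}
0\le(yC)_\alpha\le\alpha(\rho)-1\qquad(y\in Y,\ \alpha\in\Phi^+).
\end{equation}
For $v\in\W_0$ and $y\in Y$, put
\[
b_{v,y}:=e_{\dot v}\,e_y,\qquad b'_{v,y}:=e_{y^{-1}t_\rho\dot w_0^{-1}}\;e_{\dot w_0\dot v^{-1}} .
\]

\begin{lemm}\label{span}
The $b_{v,y}$ generate $A$ as an $R$-module.
\end{lemm}

\begin{proof}
Let $\delta(g)\le|\Phi^+|$ be the number of walls \emph{through the origin} which separate $C$ from $gC$. We show by descending induction on $\delta(g)$ that $e_g\in\sum R\,b_{v,y}$.

Let $v\in\W_0$ be such that $gC$ and $vC$ lie in the same Weyl chamber, and write $g=\dot v\,t_\lambda\,y$ with $\lambda\in L$ and $y\in Y$. The alcove $\lambda+yC$ lies in the dominant chamber and in $\lambda+P$, so $\lambda\in L^+$. As $z_\lambda$ is central,
\[
z_\lambda\,b_{v,y}=\sum_{\mu\in\W_0\lambda}e_{\dot v}\,e_\mu\,e_y .
\]
The term $\mu=\lambda$ is $e_g$, by $(*)$. Indeed, the $\alpha$-coordinates of the alcoves $v^{-1}C$, $C$, $\lambda+C$, $\lambda+yC$ are
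\[
(-1\text{ or }0)\ \le\ 0\ \le\ \alpha(\lambda)\ \le\ \alpha(\lambda)+(yC)_\alpha .
\]
Now suppose that the term of some $\mu\ne\lambda$ is nonzero, say equal to $e_h$. By $(*)$, the sequence $C$, $vC$, $v(\mu+C)$, $hC$ crosses no wall twice. Its first step crosses $\delta(g)$ walls through the origin. Its second step crosses another one, namely $v\{\alpha=0\}$ for any $\alpha\in\Phi^+$ with $\alpha(\mu)<0$; such an $\alpha$ exists because $\mu$ is not dominant. Hence $\delta(h)>\delta(g)$, and the induction hypothesis applies to $e_h$.
\end{proof}

\begin{lemm}\label{gram}
Let $u,v\in\W_0$ with $\ell(u)\ge\ell(v)$, and let $x,y\in Y$. Then $\theta(b_{u,x}\,b'_{v,y})$ is $\pm1$ if $(u,x)=(v,y)$, and is zero otherwise.
\end{lemm}

\begin{proof}
By Lemma \ref{form} we may move the last factor to the front:
\[
\theta(b_{u,x}\,b'_{v,y})=\pm\,\theta\big(e_{\dot w_0\dot v^{-1}}\,e_{\dot u}\;e_x\,e_{y^{-1}t_\rho\dot w_0^{-1}}\big).
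\]
We have $\ell(w_0v^{-1})+\ell(u)\ge\ell(w_0)$, and $w_0$ is the only element of $\W_0$ that long. So $e_{\dot w_0\dot v^{-1}}e_{\dot u}$ is zero if $u\ne v$, and is $e_{\dot w_0}$ if $u=v$.

Let $u=v$. The argument of $\theta$ is then a multiple of $e_h$, where $h=\dot w_0\,xy^{-1}t_\rho\,\dot w_0^{-1}$. As $L$ is normal, $h\in L$ forces $xy^{-1}\in L$, that is, $x=y$. In that case $h=t_{w_0\rho}$. The sequence of alcoves attached by $(*)$ to $e_{\dot w_0}e_ye_{y^{-1}t_\rho\dot w_0^{-1}}$, moved by $w_0^{-1}$, is $-C$, $C$, $yC$, $\rho-C$. By \eqref{box}, its $\alpha$-coordinates satisfy
\[
-1\ \le\ 0\ \le\ (yC)_\alpha\ \le\ \alpha(\rho)-1 .
\]
So the product is $e_{w_0\rho}$, and $\theta(e_{w_0\rho})=\sgn(w_0)$.
\end{proof}

\begin{prop}\label{graded}
The $b_{v,y}$ form an $R$-basis of $A$, and $\theta$ is a Frobenius form.
\end{prop}

\begin{proof}
Order the pairs $(v,y)$ by increasing $\ell(v)$. By Lemma \ref{gram}, the matrix $(\theta(b_{u,x}b'_{v,y}))$ is triangular with diagonal entries $\pm1$, hence invertible. So the $b_{v,y}$ are linearly independent over $R$, and they form a basis by Lemma \ref{span}. Expanding the $b'_{v,y}$ in this basis shows that $\det(\theta(b_{u,x}b_{v,y}))$ divides a unit.
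\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be a field. By Lemma \ref{center} and Hilbert's theorems, $R$ is noetherian of global dimension $d+r$. Proposition \ref{graded} and Lemma \ref{frob} give the assertion for $\gr\Hh$. Lemma \ref{filt} gives it for $\Hh$.
\end{proof}

\begin{examp}
For the Iwahori-Hecke algebra of ${\rm SL}_2$ we have $A=k\langle a,b\rangle/(a^2,b^2)$, where $a$ belongs to the finite reflection. With $n=2$ we get $R=k[ab+ba]$. The basis is $1,a,b,ab$, and $\theta$ takes the values $0,0,0,-1$ on it.
\end{examp}

\section{Duality}\label{sec:duality}

\subsection{}\label{subsec:inputs}
In this section we use two results of Vign\'eras, valid over $\Z$ for both choices of $\Hh$.
\begin{itemize}
\item[(a)] For each $\lambda\in X$ there is a central element of $\Hh$ which is congruent to $\sum_{\mu\in\W_0\lambda}\tau_{t_\mu}$ modulo $F_{\ell(t_\lambda)-1}\Hh$. It is the sum over the orbit of the elements of an integral Bernstein basis (\cite[Thm.\ 4]{V05}, \cite[Thm.\ 1.2]{V14}, \cite[Thm.\ 2.7]{V16}).
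\item[(b)] There is an involutive automorphism $\iota$ of $\Hh$ which fixes $F_0\Hh$ pointwise and sends each $\tau_s$ to $c_s-\tau_s$ (\cite[Cor.\ 2]{V05}, \cite{V16}).
\end{itemize}
The abelian group $\Omega:=X/\check Q$ is a quotient of $\Gamma$. The relations \eqref{braid} and \eqref{quad} show that $\Hh$ and $A$ are graded by $\Omega$. We call the degree for this grading the \emph{class}. The element $z_\lambda$ has the class of $\lambda$, and $\theta$ preserves classes because $\rho\in\check Q$. The elements of $\Gamma$ of length zero and trivial class are those of $\TT$.

The character $g\mapsto(-1)^{\ell(g)}\sgn(g)$ factors through $\Omega$. On elements of length zero it is the orientation character of $C$. Twisting $\iota$ by it gives the involution $\iota_C$, with
\[
\iota_C(\tau_g)=\sgn(g)\,\tau_g\quad\text{if $\ell(g)=0$},\qquad\iota_C(\tau_s)=c_s-\tau_s .
\]
It preserves the filtration and the classes, and it induces $e_g\mapsto\sgn(g)e_g$ on $A$. We write $\iota_C^*M$ for a module $M$ with its action composed with $\iota_C$.

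\begin{lemm}\label{rigid}
Let $k=\Z$. A ring endomorphism $\varphi$ of $\Hh$ which preserves the filtration and the classes, and which induces the identity on $A$, is the identity.
\end{lemm}

\begin{proof}
The map $\varphi$ fixes $F_0\Hh$ pointwise, and $\varphi(\tau_s)=\tau_s+b$ with $b\in\Z[\TT]$. Write $s(\cdot)$ for conjugation by $s$ on $\Z[\TT]$. Applying $\varphi$ to \eqref{quad} gives $(s(b)+b)\tau_s=c_sb-b^2$. The right side lies in $F_0\Hh$, so $s(b)=-b$. Applying $\varphi$ to $\tau_s\tau_t=\tau_{s(t)}\tau_s$ gives $(t-s(t))\,b=0$ for all $t\in\TT$.

Let $\chi$ be a complex character of $\TT$. The first identity shows that $\chi(b)=0$ if $\chi\circ s=\chi$, and the second shows it if $\chi\circ s\neq\chi$. Hence $b=0$. We conclude because $F_0\Hh$ and the $\tau_s$ generate $\Hh$.
\end{proof}

\begin{prop}\label{lifted}
There are a central subring $\Rr\cong k[L^+]$ of $\Hh$ and a Frobenius form $\Theta:\Hh\to\Rr$ such that $\Theta(ha)=\Theta(a\,\iota_C(h))$ for all $a,h\in\Hh$.
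\end{prop}

\begin{proof}
By base change we may take $k=\Z$. By (a) there is a central element $\zeta_i$ with symbol $z_{\omega_i}$. Since $\Omega$ is abelian, its component of trivial class is again central, and we replace $\zeta_i$ by this component. For $\lambda\in X_0$, the element $\tau_{t_\lambda}$ is central by \eqref{conj} and \eqref{braid}. By Lemma \ref{center}, there is a ring homomorphism $\sigma$ from $R$ to the center of $\Hh$ with $\sigma(z_{\omega_i})=\zeta_i$, and $\sigma(z_\lambda)=\tau_{t_\lambda}$ for $\lambda\in X_0$. It preserves classes, and $\sigma(z_\lambda)$ has symbol $z_\lambda$ for every $\lambda\in L^+$. Put $\Rr:=\sigma(R)\cong R$.

By Proposition \ref{graded}, the symbols of the elements $\sigma(z_\lambda)\tau_{\dot v}\tau_y$ form a $\Z$-basis of $A$. So the $\tau_{\dot v}\tau_y$ form a basis of $\Hh$ as a filtered free $\Rr$-module. Define an $\Rr$-linear map by $\Theta(\tau_{\dot v}\tau_y):=\sigma(\theta(b_{v,y}))$. It preserves classes, lowers the filtration by $\ell(t_\rho)$, and induces $\theta$ on $A$.

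Let $\Hh^*:=\Hom_\Rr(\Hh,\Rr)$, and let $F_j\Hh^*$ consist of the maps which raise the filtration by at most $j-\ell(t_\rho)$. This filtration is exhaustive and bounded below, and $\gr\Hh^*=\Hom_R(A,R)$. The filtered map
\[
\Psi:\Hh\longrightarrow\Hh^*,\qquad a\longmapsto\Theta(\,\cdot\,a),
\]
induces a bijection on graded modules, by Proposition \ref{graded}. So it is an isomorphism of filtered modules, and $\Theta$ is a Frobenius form.

Now $\eta(h):=\Psi^{-1}(\Theta(h\,\cdot\,))$ is the unique element with $\Theta(ha)=\Theta(a\,\eta(h))$ for all $a$. By uniqueness, $\eta$ is a ring endomorphism. It preserves the filtration and the classes, and by Lemma \ref{form} it induces $e_g\mapsto\sgn(g)e_g$ on $A$. Lemma \ref{rigid} gives $\iota_C\circ\eta={\rm id}$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}
Let $k$ be a field and put $m:=d+r$. By Propositions \ref{graded} and \ref{lifted}, the isomorphisms \eqref{ext} hold for $\Hh$ over $\Rr$ and for $A$ over $R$. We treat $\Hh$. The proof of i.\ for $A$ is identical, and right modules are handled in the same way as left modules.

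The Auslander condition asks that $\Ext^j_\Hh(N,\Hh)=0$ whenever $M$ is finitely generated, $N$ is a submodule of $\Ext^i_\Hh(M,\Hh)$, and $j<i$. Since $\Rr$ is regular, $\Ext^i_\Rr(M,\Rr)$ vanishes at all primes of height less than $i$. So the support of $N$ over $\Rr$ has codimension at least $i$. As $\Rr$ is Cohen-Macaulay, $\Ext^j_\Rr(N,\Rr)=0$ for $j<i$, and \eqref{ext} gives the condition.

Since $\Hh$ is finite over $\Rr$, a simple $\Hh$-module is killed by a maximal ideal of $\Rr$. By the Nullstellensatz, a module $M$ of finite length is therefore finite dimensional. Let $x_1,\dots,x_m$ be the variables of $\Rr$. The Koszul complex of the operators $x_j\otimes1-1\otimes x_j$ on $\Rr\otimes_kM$ is a free resolution of the $\Rr$-module $M$, functorial in $M$. Its $\Rr$-dual is, up to reindexing, the same complex for $\Hom_k(M,k)$. Thus, naturally in $M$,
\begin{equation}\label{koszul}
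\Ext^i_\Rr(M,\Rr)\cong\begin{cases}\Hom_k(M,k)&\text{if $i=m$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Taking for $M$ the quotient of $\Hh$ by a maximal ideal of $\Rr$, we see that the bound of Theorem \ref{main} is attained. This proves i.\ and the vanishing in ii.

It remains to identify the right action of $\Hh$. Give $\Hh^*$ the right action $(fh)(a):=f(ha)$. Under the adjunction $\Ext^m_\Hh(M,\Hh^*)\cong\Ext^m_\Rr(M,\Rr)$, the action of $h$ is induced by its action on $M$. By the naturality of \eqref{koszul}, this right module is $\Hom_k(M,k)$. Finally, Proposition \ref{lifted} says that $\Psi(a)h=\Psi(a\,\iota_C(h))$. As $\iota_C$ is an involution, it follows that $\Ext^m_\Hh(M,\Hh)\cong\Hom_k(\iota_C^*M,k)$. \qed

\end{document}
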